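\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.08in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\SH}{\operatorname{SH}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
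\newcommand{\rK}{\widetilde K_0}
\newcommand{\cond}[1]{\ensuremath{(\mathrm C_{#1})}}
\newcommand{\condnil}{\ensuremath{(\mathrm C_2^{\mathrm{nil}})}}

\title[Splitting the motivic top cell]{On the splitting of the motivic top cell in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for the top cell of a
pointed smooth projective variety to split off in the motivic stable
homotopy category. It holds in every dimension, over every perfect
field of characteristic different from $2$, with no prime inverted.
The condition involves one Adams operation on $K_0$ for each odd
prime, and the operation $\psi^3$ on the Grothendieck--Witt ring.
We also determine the kernel of the motivic $J$-homomorphism of every
smooth quasi-projective variety over such a field. Applications
include Chern-class criteria for threefolds and the exact order of
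the $J$-class of a rational point on any variety whose top cell splits.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The top cell of a closed connected manifold splits off stably exactly
when its tangent sphere bundle is stably fibre homotopy
trivial~\cite{Atiyah}. The work of Adams and Quillen turns this
property into a computation in real $K$-theory~\cite{Adams,Quillen}.
This paper does the same for algebraic varieties. Let $X$ be a smooth
projective connected variety of dimension $d>0$ over a field $k$.
Following Liu~\cite{Liu}, an \emph{extreme-cell splitting} of $X$ is
an isomorphism
\[
  X_+\simeq S^{0,0}\vee F_X\vee S^{2d,d}
  \quad\text{in }\SH(k).
\]
If $X$ has a rational point, one exists as soon as $[T_X]-d$ lies in
the kernel of
\[
  J_X:K_0(X)\longrightarrow\pi_0\Pic(\SH(X)),
  \qquad \xi\longmapsto[\Th(\xi)].
\]

R\"ondigs settled the case of curves, where the splitting is
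equivalent to the existence of a theta characteristic~\cite{Rondigs}.
Liu treated abelian varieties~\cite{LiuAb} and several classes of
surfaces~\cite{Liu}. The main theorem of~\cite{Liu} says that, in
characteristic zero, a surface with $c_1(T_X)=0$ and $c_2(T_X)=24[o]$
for a rational point $o$ satisfies $J_X([T_X]-2)=0$, and hence splits.
It also says that rational points then have $J$-classes of order
exactly $24$, provided that $k$ embeds in $\C$. In characteristic $p$
that splitting is obtained after inverting $p$.

We replace this sufficient condition by an exact one, valid in all
dimensions. Let $\GW(X)$ be the Grothendieck--Witt ring of
nondegenerate symmetric bilinear bundles on $X$, and let
$H:K_0(X)\to\GW(X)$ be the hyperbolic map. Exterior powers make
$\GW(X)$ a special $\lambda$-ring~\cite{ZibLambda,FH}, so it carries
Adams operations. For each odd prime $\ell$, fix a positive integer
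$r_\ell$ generating $(\Z/\ell^2)^\times$. For $\xi$ in the group
$\rK(X)$ of classes of rank zero, consider the conditions
\begin{align*}
  \cond{\ell}\qquad&\xi\in(\psi^{r_\ell}-1)\,K_0(X)_{(\ell)}
     \qquad(\ell\text{ odd}),\\
  \cond{2}\qquad&H(\xi)\in(\psi^3-1)\,\GW(X)_{(2)}.
\end{align*}
Condition \cond{\ell} is automatic for $\ell>\dim X+1$.

\begin{theorem}\label{thm:main}
Let $k$ be a perfect field of characteristic different from $2$, let
$X$ be a smooth projective connected $k$-variety of dimension $d>0$,
and let $x\in X(k)$. The following are equivalent.
\begin{enumerate}
\item $X$ has an extreme-cell splitting in $\SH(k)$.
\item The collapse map $X_+\to X/(X-x)\simeq S^{2d,d}$ has a section
in $\SH(k)$.
\item The class $[T_X]-d$ satisfies \cond{\ell} for every prime $\ell$.
\end{enumerate}
In characteristic $2$ the same equivalence holds in $\SH(k)[1/2]$,
with $\ell$ running over the odd primes.
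\end{theorem}

The kernel of $J_X$ has a similar description. Write $\cN(X)$ for the
nilradical of $\GW(X)$. It consists of the classes of rank zero whose
signatures at all orderings of $k(X)$ vanish.

\begin{theorem}\label{thm:kernel}
Let $k$ be a perfect field of characteristic different from $2$, let
$X$ be a smooth connected quasi-projective $k$-variety, and let
$\xi\in\rK(X)$. Then $\Th(\xi)\simeq\one_X$ in $\SH(X)$ if and only if
$\xi$ satisfies \cond{\ell} for every odd prime $\ell$, together with
\[
  \condnil\qquad H(\xi)\in(\psi^3-1)\,\cN(X)_{(2)}.
\]
If $k(X)$ is not formally real, \condnil{} is the same as \cond{2}.
\end{theorem}

Up to dimension three the conditions can be expressed by Chern classes.

\begin{theorem}\label{thm:three}
Let $X$ be as in Theorem~\ref{thm:main}, with
$\operatorname{char}k\ne2$ and $d\le3$.
\begin{enumerate}
\item If $c_1(T_X)=2\vartheta$ and
$c_2(T_X)-2\vartheta^2\in24\CH^2(X)$ for some $\vartheta\in\CH^1(X)$,
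then $J_X([T_X]-d)=0$ and $X$ has an extreme-cell splitting.
\item Suppose that $\CH^2(X)[2]\subset8\CH^2(X)$. Then $X$ has an
extreme-cell splitting if and only if
\[
  c_1(T_X)=2\vartheta,\qquad c_2(T_X)-2\vartheta^2=12\,c_2(y)
\]
for some $\vartheta\in\CH^1(X)$ and some $y\in\GW(X)$ of rank zero and
trivial determinant.
\end{enumerate}
\end{theorem}

The exact-order assertion of~\cite{Liu} also extends. Put $\alpha_d=2$
for odd $d$, and
\[
  \alpha_d=2^{v_2(d)+2}\prod_{\ell\text{ odd},\ \ell-1\mid d}
  \ell^{v_\ell(d)+1}
\]
for even $d$. This is the annihilator of point classes found
in~\cite[Theorem 1.2]{Liu}. Recall that the level of $k$ is the least
number of squares with sum $-1$.

\begin{theorem}\label{thm:order}
Let $\operatorname{char}k\ne2$, and let $X$ satisfy the equivalent
conditions of Theorem~\ref{thm:main}. For every $x\in X(k)$, the order
of $J_X([\cO_x])$ is $\alpha_d/2$ if $d\equiv3\pmod4$, or if $4\mid d$
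and the level of $k$ is finite and divides $d$. In all other cases the
order is $\alpha_d$.
\end{theorem}

The case $d=2$ of Theorems~\ref{thm:three}(1) and~\ref{thm:order}
contains the main theorem of~\cite{Liu}, with no embedding in $\C$,
and extends it integrally to odd characteristic. For complex cellular
varieties, the motivic top cell splits exactly when the topological
one does (Corollary~\ref{cor:cellular}). In general the answer depends
on more than the underlying manifold and the Chow motive
(Example~\ref{ex:flag}). The prime $2$ in characteristic $2$ is not
treated here.

The necessity of our conditions follows the strategy of
Adams~\cite{Adams}, in the $\lambda$-ring form due to Atiyah and
Tall~\cite{AT}. To apply it at the prime $2$, we compute the effect of
the stable operation of Fasel and Haution~\cite{FH} on Hermitian Thom
classes. Sufficiency uses the transfer method of Becker and
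Gottlieb~\cite{BG} and Brown's trick, which Ananyevskiy, Elmanto,
R\"ondigs and Yakerson adapted to prove the motivic Adams conjecture
for vector bundles~\cite{AERY}. At the prime $2$ we need a substitute
for the real Adams conjecture. It comes from the two polynomial maps
\[
  (u^2v,uv^2)\longleftarrow(u,v)\longrightarrow(u^3,v^3),
\]
which pull the hyperbolic form back to the same function. They define
a correspondence between the null cones of two quadratic bundles,
and this correspondence has odd degree on Lagrangian cycles.

Section~\ref{sec:degrees} relates splittings to the degrees of maps out
of Thom objects. Section~\ref{sec:obstructions} proves the necessary
conditions, and Section~\ref{sec:transfers} constructs the required
maps. Theorems~\ref{thm:main} and~\ref{thm:kernel} are proved in
Section~\ref{sec:proofs}, and the applications in
Section~\ref{sec:applications}. The appendix supplies the
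dualizability statement behind the transfer, including at the
characteristic.

\section{Degrees of Thom maps and extreme cells}\label{sec:degrees}

In this section, we fix conventions and state the local result on
which the main theorems rest. Throughout, $k$ is perfect and $X$ is
smooth, connected and quasi-projective. We assume
$\operatorname{char}k\ne2$ whenever symmetric bundles or the prime
$\ell=2$ occur. For a subring $\Lambda\subset\Q$, we write
$\SH(X)_\Lambda$ for the corresponding localization. Thom objects are
compact, so their morphism groups localize by tensoring with
$\Lambda$. We use the six operations as in~\cite{Hoyois}.

Passing to a Jouanolou affine bundle changes neither $K_0$, nor $\GW$,
nor morphisms between Thom objects. We may therefore take $X$ affine
when convenient. Every class in $K_0(X)$ is then of the form $[V]-n$.
Every class in $\GW(X)$ is of the form $[E]-nh$, where $h=H(\cO)$, and
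two symmetric bundles with the same class become isometric after
adding copies of $H(\cO)$.

We use the following facts about a field $F$; see~\cite[Chapter VIII]{Lam}.
An element of $\GW(F)$ is nilpotent if and only if its rank and
signatures vanish, and it is then killed by a power of $2$. The groups
$\GW(F)$ and $\W(F)$ have no odd torsion. Rank and signatures identify
$\GW(F)[1/2]$ with the product of $\Z[1/2]$ and the ring of continuous
$\Z[1/2]$-valued functions on the space of orderings. Finally,
$\GW(F)$ is spanned by elements of square one, so each element of rank
zero is a root of $\prod_{|j|\le n}(t-2j)$ for some $n$.

In a cohomology theory represented by a commutative ring spectrum, a
class on $X$ that vanishes at the generic point is
nilpotent~\cite[Section 2]{AERY}. Applied to Hermitian $K$-theory, this
gives the description of $\cN(X)$ in the introduction. It also shows:
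\begin{equation}\label{eq:integral}
  \GW(X)\text{ is integral over }\Z,
  \text{ and its elements of rank zero are nilpotent modulo }2.
\end{equation}
In particular, elements of odd rank are units of $\GW(X)_{(2)}$.

A \emph{Thom map} for $\xi\in\rK(X)$ is a morphism
$\phi:\Th(\xi)\to\one_X$. By Morel's theorem~\cite{Morel}, its generic
fibre is an element $\delta(\phi)\in\GW(k(X))$, defined up to a unit.
The rank of $\delta(\phi)$ is the \emph{degree} of $\phi$, defined up
to sign. Equivalently, $\phi^*(1)$ is $\pm\deg\phi$ times the Thom
class in motivic cohomology. The degree can thus be computed on any
geometric fibre.

\begin{lemma}\label{lem:unit}
If $\delta(\phi)$ is a unit of $\GW(k(X))\otimes\Lambda$, then $\phi$
is an isomorphism in $\SH(X)_\Lambda$. This applies if
$\Lambda=\Z_{(2)}$ and $\deg\phi$ is odd, or if $k(X)$ is not formally
real and $\deg\phi\in\Lambda^\times$.
\end{lemma}

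\begin{proof}
The question is Zariski local, so we may regard $\phi$ as an
endomorphism of $\one_X$. By integrality, $\delta(\phi)^{-1}=g(\delta(\phi))$
for some $g\in\Lambda[t]$. Then $\phi g(\phi)-1$ vanishes generically
and is nilpotent. The last assertion follows from the facts recalled
above.
\end{proof}

For a symmetric bundle $(A,\langle\,,\rangle)$, put
$q_A(a)=\langle a,a\rangle/2$, and let $S(A)\in\SH(X)$ be the suspension
spectrum of the cofibre $A/\{q_A=1\}$. The next lemma is the argument
by which R\"ondigs compares a bundle with its dual~\cite{Rondigs}.

\begin{lemma}\label{lem:hyperbolic}
One has $S(H(V))\simeq\Th(V)$. Consequently $J_X(\xi)$ depends only on
$H(\xi)$.
\end{lemma}

\begin{proof}
On $H(V)=V\oplus V^\vee$ we have $q(v,f)=f(v)$. The projections
$H(V)\to V$ and $\{q=1\}\to V-0$ are affine bundles, which gives the
isomorphism. If $H(V)$ and $H(V')$ have the same class and $X$ is
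affine, then $H(V\oplus\cO^j)\cong H(V'\oplus\cO^j)$ for some $j$.
Hence $\Th(V)\simeq\Th(V')$.
\end{proof}

If $\det\xi\cong L^{\otimes2}$, subtracting $[L]-[L^\vee]$ therefore
makes the determinant trivial without changing $H(\xi)$ or $J_X(\xi)$.

\begin{lemma}\label{lem:collapse}
Let $X$ be projective of dimension $d>0$, let $x\in X(k)$, and put
$\xi=d-[T_X]$.
\begin{enumerate}
\item An extreme-cell splitting yields a Thom map for $\xi$ of degree $\pm1$.
\item If some Thom map for $\xi$ is an isomorphism at $x$, then the
collapse map $c:X_+\to X/(X-x)$ has a section.
\item If $c$ has a section, then $X$ has an extreme-cell splitting.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the structure morphism. The natural isomorphism
$p_\sharp\simeq p_*(\Th(T_X)\wedge-)$ identifies maps
$s:S^{2d,d}\to X_+$ with Thom maps $\phi$ for $\xi$. With motivic
cohomology as coefficients it gives $H_{2d,d}(X)\simeq H^{0,0}(X)=\Z$,
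and the Hurewicz image of $s$ becomes $\pm\deg\phi$. If $s$ has a
retraction, this is a generator, proving (1).

Naturality with respect to $\one_X\to x_*\one$ identifies $cs$ with
$x^*\phi$, proving (2).

For (3), we argue as in~\cite[Theorem 2.3]{Liu}. Let $s$ be a section
of $c$. Morel's connectivity theorem gives $[S^{0,0},S^{2d,d}]=0$. The
composite
\[
  S^{0,0}\vee S^{2d,d}\xrightarrow{(x,s)}X_+
  \xrightarrow{(p,c)}S^{0,0}\vee S^{2d,d}
\]
is therefore unitriangular, and so invertible.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $\ell$ be a prime. A class $\xi\in\rK(X)$ has a Thom map of degree
prime to $\ell$ if and only if it satisfies \cond{\ell}.
\end{theorem}

The two implications occupy the next two sections.

\section{Cannibalistic classes and Adams-operation obstructions}
\label{sec:obstructions}

In this section, we prove the necessity of the conditions. We write
$F^n$ for the $\gamma$-filtration of an augmented special
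$\lambda$-ring. For $x\in F^n$ with $n\ge1$, one has
$\psi^jx\equiv j^nx$ and $\lambda^jx\equiv(-1)^{j-1}j^{n-1}x$ modulo
$F^{n+1}$; see~\cite[Part I]{AT} or~\cite[II.4.9]{Weibel}. Summing the
second congruence gives
\begin{equation}\label{eq:lambda}
  \lambda_s(x)\equiv1+P_n\!\left(\frac s{1+s}\right)x\pmod{F^{n+1}},
  \qquad P_1=t,\quad P_{n+1}=t(1-t)P_n'.
\end{equation}
If $x$ is a difference of bundles, $\lambda_s(x)$ is a quotient of
polynomials. After clearing denominators, \eqref{eq:lambda} can be
specialized to any value of $s$ at which the denominators are invertible.

\subsection{Odd primes}

The $\gamma$-filtration of $K_0(X)$ vanishes above $\dim X$. Thus
$\psi^{r_\ell}-1$ is invertible on $\rK(X)_{(\ell)}$ when
$\ell>\dim X+1$, as asserted in the introduction.

\begin{proposition}\label{prop:oddnec}
If $\ell$ is odd and $\xi$ has a Thom map of degree prime to $\ell$,
then $\xi$ satisfies \cond{\ell}.
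\end{proposition}

\begin{proof}
Put $r=r_\ell$ and work in $K_0(X)_{(\ell)}$. The multiplicative stable
Adams operation on $\mathrm{KGL}[1/r]$~\cite{Riou} multiplies the Thom
class $t_\xi$ by Bott's normalized cannibalistic class
\[
  \rho_r(\xi)=\prod_{\mu^r=1,\ \mu\ne1}\lambda_{-\mu}(\xi^\vee),
  \qquad \rho_r(L-1)=\frac{1+L^{-1}+\dots+L^{1-r}}r.
\]
The operation $\rho_r$ takes sums to products and commutes with
$\psi^r$. Write $\phi^*(1)=u\,t_\xi$. This class is fixed by the stable
operation, and the rank of $u$ is prime to $\ell$. After rescaling $u$,
we obtain
\begin{equation}\label{eq:coboundary}
  \rho_r(\xi)=u/\psi^r(u),\qquad u\in1+F^1.
\end{equation}

By~\eqref{eq:lambda}, there are universal constants $b_n\in\Z[1/r]$
with $\rho_r(x)\equiv1+b_nx\pmod{F^{n+1}}$ for $x\in F^n$. They can be
computed by the Chern character on $\mathbb P^n$. The expansion
\[
  \log\frac{e^z-1}z=\frac z2+\sum_{n\ge2}\frac{B_n}n\frac{z^n}{n!}
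\]
gives $b_n=(r^n-1)B_n/n$ for even $n$. If $\ell-1\mid n$, then
$v_\ell(r^n-1)=1+v_\ell(n)$ and $v_\ell(B_n)=-1$ by von Staudt's
theorem, so $b_n$ is a unit. Otherwise $r^n-1$ is a unit.

Suppose that $\xi$ and $u-1$ lie in $F^n$. Then~\eqref{eq:coboundary}
gives $b_n\xi\equiv(1-r^n)(u-1)$ modulo $F^{n+1}$. Put
$y=\xi/(r^n-1)$ or $y=(1-u)/b_n$, according to which denominator is a
unit. The pair $(\xi-(\psi^r-1)y,\ u\rho_r(y))$ again
satisfies~\eqref{eq:coboundary}, and it lies in
$F^{n+1}\times(1+F^{n+1})$. The filtration is finite, so the process
ends with $\xi$ expressed as an element of the image of $\psi^r-1$.
\end{proof}

\subsection{A \texorpdfstring{$2$}{2}-adic exponential}

Let $\zeta$ satisfy $\zeta^2-\zeta+1=0$, so that $(1+\zeta)^2=3\zeta$.
For a symmetric bundle $E$ of rank $n$, the element $\lambda_\zeta(E)$
of $\GW(X)_{(2)}\otimes\Z[\zeta]$ has rank $(1+\zeta)^n$. It is a unit
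by~\eqref{eq:integral}. The isometries
$\bigwedge^{n-i}E\cong\det E\otimes\bigwedge^iE$ give
$s^n\lambda_{1/s}(E)=\det E\cdot\lambda_s(E)$. Hence, if $x\in\GW(X)$
has rank zero and trivial determinant, $\lambda_\zeta(x)$ is invariant
under $\zeta\mapsto\zeta^{-1}$. We define
\[
  \rho(x)=\lambda_\zeta(x)\in\GW(X)_{(2)}^\times.
\]
This operation takes sums to products and commutes with $\psi^3$. The
following lemma adapts the exponential isomorphism of~\cite{AT}.

\begin{lemma}\label{lem:exp}
Let $x\in\GW(X)$ have rank zero and trivial determinant. Suppose that
$\rho(x)=u/\psi^3(u)$ for some $u\in\GW(X)$ of odd rank. Then
$x\in(\psi^3-1)\GW(X)_{(2)}$. If $u$ is a unit of $\GW(X)$, then
$x\in(\psi^3-1)\cN(X)_{(2)}$.
\end{lemma}

\begin{proof}
Choose a $\lambda$-subring $R\subset\GW(X)$ that contains $x$ and $u$
and is generated by finitely many symmetric bundles. It is a finitely
generated ring, hence a finitely generated abelian group
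by~\eqref{eq:integral}. Let $F^n$ be its $\gamma$-filtration, and let a
hat denote tensor product with $\Z_2$. The ideal $F^1$ is spanned by
finitely many classes $[E]-\rk E$, whose $\gamma$-series are
polynomials. So $F^n$ lies in any given power of $F^1$ for large $n$.
By~\eqref{eq:integral}, the ideals $\widehat F^n$ tend to zero $2$-adically.

The identity $\sum_i\gamma^i([E]-\rk E)=\det E$ gives
$z\equiv\det z-1\pmod{F^2}$ for $z\in F^1$. Conversely, $\det$ is
trivial on $F^2$. Indeed, by the splitting principle it is enough to
check this on products of at least two factors $L_i-1$ with the $L_i$
line elements, where it is immediate. Thus $F^2$ consists exactly of
the elements of rank zero and trivial determinant.

Put $t_0=\zeta/(1+\zeta)$, so that $t_0(1-t_0)=1/3$. Induction gives
$P_n\equiv t(1-t)\pmod2$ for $n\ge2$. Hence $P_n(t_0)=a_n+a_n'\zeta$
with $a_n\in\Z_{(2)}^\times$. Taking the coefficient of $1$
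in~\eqref{eq:lambda} at $s=\zeta$, we get
\[
  \rho(z)\equiv1+a_nz\pmod{\widehat F^{n+1}}
  \qquad(z\in F^n,\ n\ge2).
\]
The group $1+\widehat F^2$ is an abelian pro-$2$ group, so $\rho$
extends to a continuous homomorphism
\begin{equation}\label{eq:exp}
  \rho:\widehat F^2\longrightarrow1+\widehat F^2.
\end{equation}
It is bijective on graded pieces, and therefore bijective.

Let $m=\rk u$. The class $\det u$ has square one, so it is fixed by
$\psi^3$, and $u'=u\det(u)/m$ lies in $1+\widehat F^2$. Choose
$y\in\widehat F^2$ with $\rho(y)=1/u'$. Then
$\rho((\psi^3-1)y)=u'/\psi^3(u')=\rho(x)$, so $x=(\psi^3-1)y$.
Faithful flatness of $\Z_2$ over $\Z_{(2)}$ gives the first assertion.

Suppose that $u$ is a unit, and let $\Omega$ be a real closure of
$k(X)$. The units of $\GW(\Omega)$ are $\pm1$ and $\pm\langle-1\rangle$,
so $u'$ maps to $1$. The map~\eqref{eq:exp} is also injective for the
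ring $\GW(\Omega)$, by the same proof. Hence $y$ maps to zero in
$\GW(\Omega)\otimes\Z_2$ for every $\Omega$. By flatness and finite
generation, $y\in(R\cap\cN(X))\otimes\Z_2$. Faithful flatness again
finishes the proof.
\end{proof}

\subsection{The Hermitian Thom class}

Let $\mathbf{GW}$ be the ring spectrum representing Hermitian
$K$-theory. We identify $\GW^2$ with the group of symplectic bundles,
and write $\tau$ for the trivial symplectic plane. We need three known
results.
\begin{itemize}
\item Special linear bundles $V$ have natural multiplicative Thom
classes $t_V$ in $\mathbf{GW}$, lifting those of $K$-theory. The Euler
class of a special linear bundle $U$ of rank two is $\pm(U-\tau)$. The
cohomology of the quaternionic projective space $\mathrm{HP}^N$ is the
truncated polynomial algebra on the tautological class $U-\tau$, with
relation $(U-\tau)^{N+1}=0$~\cite{PW}.
\item There is a map of ring spectra
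$\Psi:\mathbf{GW}\to\mathbf{GW}[1/3]$, compatible with the third
stable Adams operation on $K$-theory. It acts on $\GW^{2i}$ as
$\omega^{-i}\psi^3$, where
$\omega=3\tau^2-3=3+6\langle-1\rangle$~\cite[Section 5]{FH}.
\item A special linear bundle of even rank becomes a sum of special
linear bundles of rank two after a smooth base change that is
injective on Witt groups~\cite{Ananyevskiy}.
\end{itemize}

\begin{proposition}\label{prop:cannibal}
For a special linear bundle $V$ of even rank $n$, one has
$\Psi(t_V)=\rho(H([V]-n))\,t_V$ after localization at $2$.
\end{proposition}

\begin{proof}
Define $\theta(V)\in\GW(X)_{(2)}$ by $\Psi(t_V)=\theta(V)t_V$. It does
not depend on the trivialization of $\det V$, since a change of
trivialization multiplies $t_V$ by a class $\langle a\rangle$, which
$\psi^3$ fixes. Both $\theta(V)$ and $\rho(H([V]-n))$ are natural and
multiplicative in $V$. Let $z(V)$ be their difference.

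For $U$ of rank two we have $\psi^3U=U^3-3U$. Restriction to the zero
section gives
\[
  \theta(U)(U-\tau)=\omega^{-1}(U^2+U\tau+\tau^2-3)(U-\tau).
\]
On $\mathrm{HP}^{N+1}$, the annihilator of $U-\tau$ restricts to zero
on $\mathrm{HP}^N$. Every symplectic plane on an affine scheme is
pulled back from some $\mathrm{HP}^N$, so in general
$\theta(U)=\omega^{-1}(U^2+U\tau+\tau^2-3)$. On the other hand,
$H(U)=U\tau$, and~\cite[Section 2]{FH} gives
\[
  \lambda_s(U\tau)=1+s^4+(s+s^3)U\tau+s^2(U^2+\tau^2-2).
\]
At $s=\zeta$ this equals $\zeta^2(U^2+U\tau+\tau^2-3)$, which is
$\zeta^2\omega$ when $U=\tau$. Thus $z(U)=0$. By the splitting
principle for Witt groups, $z(V)$ vanishes in $\W(X)_{(2)}$ for all $V$.

If $L_1,\dots,L_n$ are the $K$-theoretic roots of $V$, then
$\prod L_i=1$, and both terms of $z(V)$ map to
$\prod_i(L_i+1+L_i^{-1})/3$. Hence $z(V)$ also vanishes in $K_0(X)_{(2)}$.

We may take $X$ affine and add $\cO^2$ to $V$. Then $V$ is the pullback
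of $\mathcal V\oplus\det\mathcal V^\vee$, where $\mathcal V$ is the
tautological bundle on a Grassmannian $\mathrm{Gr}(a,a+2b)$. It suffices
to treat this universal case. The Schur classes $s_\mu(\mathcal V)$
with $2b\ge\mu_1\ge\dots\ge\mu_a\ge0$ form a basis of $K_0$. Multiplying
by $(\det\mathcal V)^{-b}$ gives the basis indexed by
$b\ge\mu_1\ge\dots\ge\mu_a\ge-b$, which duality permutes. Vanishing in
the Witt group gives $z=H(w)$, and vanishing in $K_0$ gives
$w+w^\vee=0$. In a permutation basis, the last equation implies
$w=w'-w'^\vee$ for some $w'$. Therefore $z=0$.
\end{proof}

\begin{proposition}\label{prop:twonec}
If $\xi$ has a Thom map $\phi$ of odd degree, then $\det\xi$ is a
square and $\xi$ satisfies \cond{2}. If $\phi$ is an isomorphism, then
$\xi$ satisfies \condnil.
\end{proposition}

\begin{proof}
The Thom class in motivic cohomology modulo $2$ is $\phi^*(1)$, so
$Sq^2$ kills it. Since $Sq^2$ acts on it by
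$c_1(\xi)$~\cite[Section 14]{Voevodsky}, the determinant is a square.
By the remark after Lemma~\ref{lem:hyperbolic}, we may assume that
$\xi=[V]-n$ with $V$ special linear and $n$ even.

In Hermitian $K$-theory, write the $n$-fold suspension of $\phi^*(1)$
as $u\,t_V$. Then $u\in\GW(X)$ has rank $\pm\deg\phi$, and it is a unit
if $\phi$ is an isomorphism. The operation $\Psi$ fixes $u\,t_V$, so
Proposition~\ref{prop:cannibal} gives $\rho(H(\xi))=u/\psi^3(u)$. Now
apply Lemma~\ref{lem:exp}.
\end{proof}

\section{Transfers and the construction of Thom maps}\label{sec:transfers}

In this section, we prove the other half of Theorem~\ref{thm:degree}.
We take $X$ affine and fix a prime $\ell$. Let $\Gamma$ be a Sylow
$\ell$-subgroup of the symmetric group $\mathfrak S_m$, and let $(G,N)$
be one of the pairs
\begin{equation}\label{eq:pairs}
  (GL_m,\ \Gm\wr\Gamma),
  \qquad
  (O_{2m},\ O_2\wr\Gamma)\quad\text{with }\ell=2,\ m\ge2.
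\end{equation}
The orthogonal groups are split. For a $G$-torsor $P$ on $X$, put
$f:Y=P/N\to X$.

The fibre $G/N$ is the quotient of $G^\circ/T$, with $T$ a maximal
torus, by a subgroup of index $m!/|\Gamma|$ in the Weyl group. It is
geometrically connected, so $Y$ is connected. The rational \'etale
cohomology of $G^\circ/T$ lies in even degrees and is the regular
representation of the Weyl group. Hence $G/N$ has Euler characteristic
$\chi=m!/|\Gamma|$, which is prime to $\ell$.

By Proposition~\ref{prop:dual}, $f_\sharp\one_Y$ is strongly dualizable
in $\SH(X)_{(\ell)}$, and in $\SH(X)$ in characteristic zero. There is
therefore a Becker--Gottlieb transfer $\one_X\to f_\sharp\one_Y$,
compatible with base change. For a map $\phi_Y:f^*M\to f^*M'$, define
\[
  \operatorname{tr}(\phi_Y):
  M\longrightarrow M\wedge f_\sharp\one_Y\simeq f_\sharp f^*M
  \xrightarrow{f_\sharp\phi_Y}f_\sharp f^*M'\longrightarrow M'.
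\]

\begin{lemma}\label{lem:brown}
If $\phi_Y$ is a Thom map for $f^*\xi$, then
$\operatorname{tr}(\phi_Y)$ has degree $\pm\chi\deg\phi_Y$. Thus $\xi$
has a Thom map of degree prime to $\ell$ whenever $f^*\xi$ has one.
\end{lemma}

\begin{proof}
Under the Thom isomorphism in motivic cohomology, $\phi_Y^*(1)$ is the
constant $\pm\deg\phi_Y$ in $H^{0,0}(Y)=\Z$, and so comes from $X$.
Pullback followed by transfer is multiplication by $\chi$. Clearing a
denominator prime to $\ell$ gives the last assertion.
\end{proof}

\subsection{Vector bundles}

Let $\mathcal G_\ell\subset\rK(X)$ be the set of classes that have a
Thom map of degree prime to $\ell$. It is closed under addition,
because degrees multiply under smash products. The first part of the
next proof follows~\cite{AERY}.

\begin{proposition}\label{prop:linear}
The set $\mathcal G_\ell$ contains $(\psi^r-1)K_0(X)$ for every $r>0$
prime to $\ell$. It is a subgroup, and $\rK(X)/\mathcal G_\ell$ is
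killed by a power of $\ell$.
\end{proposition}

\begin{proof}
Every element of $(\psi^r-1)K_0(X)$ has the form $[V]-\psi^r[V]$ for a
bundle $V$. Let $P$ be its frame torsor. Let $V^{(r)}$ be the bundle on
$Y$ associated with the representation $k^m$ of $N$ in which $\Gamma$
permutes the coordinates and each factor $\Gm$ acts through $r$th
powers. An element $\sigma\in\Gamma$ has the same fixed points as
$\sigma^r$. In characteristic zero this representation therefore has
the same character as $\psi^r$ of the standard one. The resulting
identity in the representation ring specializes to every
characteristic by the decomposition homomorphism~\cite{Serre}. Thus
$[V^{(r)}]=f^*\psi^r[V]$. Raising coordinates to the $r$th power gives
a map $\Th(f^*V)\to\Th(V^{(r)})$ of degree $r^m$, and
Lemma~\ref{lem:brown} applies.

Let $\mathcal P$ be the sum of these subgroups. For $n\ge1$, the
greatest common divisor of the numbers $r^n-1$ is a power of $\ell$,
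since any other prime is an admissible value of $r$. By finiteness of
the $\gamma$-filtration, a power of $\ell$ kills $\rK(X)/\mathcal P$.
The submonoid $\mathcal G_\ell/\mathcal P$ of this torsion group is a
subgroup.
\end{proof}

\subsection{Symmetric bundles}

For a symmetric bundle $E$, put
\[
  B^+(E)=E^{\otimes3}\perp3\,{\textstyle\bigwedge^3}E,
  \qquad
  B^-(E)=3\,\bigl(E\otimes{\textstyle\bigwedge^2}E\bigr),
\]
where an integer factor denotes an orthogonal sum of copies. Newton's
formula gives $\psi^3[E]=[B^+(E)]-[B^-(E)]$.

The standard representation of $N=O_2\wr\Gamma$ is a sum
$E=E_1\perp\dots\perp E_m$ of planes with forms $u_iv_i$. Let
$E^{(3)}$ be the same quadratic space, with each torus $\Gm\subset O_2$
acting through its cube. The interchanges $u_i\leftrightarrow v_i$ and
the group $\Gamma$ act as before.

\begin{lemma}\label{lem:rep}
There is an $N$-equivariant isometry $B^+(E)\cong E^{(3)}\perp B^-(E)$.
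\end{lemma}

\begin{proof}
Decompose both sides by multidegree in $E_1,\dots,E_m$, giving
$E_i^{(3)}$ degree three. The pieces are mutually orthogonal and are
permuted by $\Gamma$. It is enough to treat one multidegree in each
orbit, equivariantly for its stabilizer.

In type $(3)$, the monomial basis gives
$E_i^{\otimes3}\cong E_i^{(3)}\perp3E_i$. Let $e_+,e_-$ be the
hyperbolic basis of $E_i$ and put $\varepsilon=e_+\wedge e_-$. Then
$\langle\varepsilon,\varepsilon\rangle=-1$, and the interchange negates
$\varepsilon$. So $e_\pm\mapsto\pm e_\pm\otimes\varepsilon$ is an
equivariant isometry $E_i\cong E_i\otimes\bigwedge^2E_i$.

In type $(2,1)$, both sides are
$3(E_i^{\otimes2}\otimes E_j)\perp3(\bigwedge^2E_i\otimes E_j)$.

In type $(1,1,1)$, the two sides are the tensor products of
$E_i\otimes E_j\otimes E_l$ with the representations
$k[\mathfrak S_3]\perp3\,\mathrm{sgn}$ and $3(\mathrm{sgn}\otimes k^3)$
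of $\mathfrak S_3$, taken with their standard orthonormal bases. The
stabilizer in the $2$-group $\Gamma$ acts through a subgroup of order
at most two. On a subgroup of order two, both representations are
isometric to three copies of the regular representation plus three
copies of the sign.
\end{proof}

\begin{proposition}\label{prop:quadratic}
Let $\xi\in\rK(X)$ and $y\in\GW(X)$ satisfy $H(\xi)=(\psi^3-1)y$. Then
$\xi$ has a Thom map $\phi$ of odd degree. If $y\in\cN(X)$, one can
choose $\phi$ so that all signatures of $\delta(\phi)$ have the same
absolute value.
\end{proposition}

\begin{proof}
Write $-y=[E]-n_0h$. Since $\psi^3$ fixes $1$ and $h$, we may add
constant forms to $E$ and assume that it has rank $2m\ge4$, with
$(\psi^3-1)[E]=-H(\xi)$. If $y$ is nilpotent, only copies of $h$ need to
be added, and $E$ is hyperbolic over every real closure of $k(X)$.

\smallskip\noindent\emph{Two hyperbolic bundles.}
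Let $B=E\perp B^-(E)$, and let $\overline B$ be $B$ with the opposite
form. For $j\ge0$, put
\[
  A=B\perp\overline B\perp H(\cO^j),
  \qquad
  A'=B^+(E)\perp\overline B\perp H(\cO^j).
\]
The diagonal and antidiagonal of $B\perp\overline B$ give a canonical
isometry $A\cong H(V_0)$ with $V_0=B\oplus\cO^j$. We have
$[A']-[A]=-H(\xi^\vee)$. For large $j$, there is therefore an isometry
$A'\cong H(V_1)$ with $[V_1]=[V_0]-\xi^\vee$. In $K_0(X)$,
\[
  [V_1]-[V_0]-[A']+[A]=\xi.
\]
By Lemma~\ref{lem:hyperbolic}, a Thom map for $\xi$ is thus the same as
a map
\begin{equation}\label{eq:goal}
  S(A')\longrightarrow\Th(V_0)\wedge\Th(A'-A).
\end{equation}

\smallskip\noindent\emph{The correspondence.}
Let $P$ be the $O_{2m}$-torsor of $E$ and pull everything back to
$Y=P/N$. Lemma~\ref{lem:rep} gives $A=E\perp D$ and
$A'\cong E^{(3)}\perp D$, with the same bundle $D$. Define morphisms of
$Y$-schemes $a:A\to A$ and $b:A\to A'$ by the identity on $D$ and by
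the $N$-equivariant formulas
\[
  a(u_i,v_i)=(u_i^2v_i,\ u_iv_i^2),
  \qquad
  b(u_i,v_i)=(u_i^3,\ v_i^3).
\]
Then $q_A\circ a=q_{A'}\circ b=\sum_iu_i^3v_i^3+q_D$. If $C\subset A$
and $C'\subset A'$ are the null cones, we thus have
$a^{-1}(C)=b^{-1}(C')$. Call this closed subscheme $Z$.

For a closed subscheme $Z$ of a vector bundle $A$, with projection
$\pi_Z:Z\to Y$, localization and purity give
$A/(A-Z)\simeq\Th(A)\wedge\pi_{Z!}\one_Z$. Since $b$ is finite, the unit
$\one_{C'}\to b_*\one_Z$ induces a map
\[
  b^!:A'/(A'-C')\longrightarrow A/(A-Z)\wedge\Th(A'-A).
\]
The projection $A=V_0\oplus V_0^\vee\to V_0$ carries $A-C$ into
$V_0-0$, and $\{q_{A'}=1\}$ lies in $A'-C'$. We obtain
\begin{multline*}
  \phi_Y:S(A')\longrightarrow\frac{A'}{A'-C'}
  \xrightarrow{\ b^!\ }\frac A{A-Z}\wedge\Th(A'-A)\\
  \xrightarrow{\ a\ }\frac A{A-C}\wedge\Th(A'-A)
  \longrightarrow\Th(V_0)\wedge\Th(A'-A).
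\end{multline*}

\smallskip\noindent\emph{The degree.}
We compute on a geometric fibre. Put $n=\rk V_0$, so that $\dim A=2n$.
For a closed subset $Z\subset A$, one has
$\widetilde H^{2n,n}(A/(A-Z))=\CH_n(Z)$. In these terms $b^!$ induces
proper pushforward and $a$ induces refined pullback. The Thom class of
$V_0$ pulls back to the class of the Lagrangian $V_0^\vee$ in
$\CH_n(C)$. Likewise, the class of $V_1^\vee$ in $\CH_n(C')$ restricts
to a generator of $\widetilde H^{2n,n}(S(A'))=\Z$.

Two Lagrangians meeting in dimension $n-1$ have opposite classes in
the Chow group of the null cone. Indeed, their union is cut out in the
cone by $n-1\ge1$ linear forms, so its cycle is rationally trivial
there. Any two Lagrangians are joined by a chain of such pairs. Hence
all Lagrangians have the same class up to sign.

Fix a Lagrangian of $D$. For $I\subset\{1,\dots,m\}$, let
$\Pi_I\subset A$ be its product with the subspace given by $v_i=0$ for
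$i\in I$ and $u_i=0$ for $i\notin I$. Define $\Pi_I'\subset A'$ in the
same way. The functions $u_i^2v_i$ form a regular sequence, so
\[
  a^*[\Pi_\varnothing]=\sum_I2^{m-|I|}[\Pi_I],
  \qquad
  b_*[\Pi_I]=3^m[\Pi_I']=(-1)^{|I|}3^m[\Pi'_\varnothing].
\]
Therefore $b_*a^*[\Pi_\varnothing]=3^m(2-1)^m[\Pi'_\varnothing]$, and
$\phi_Y$ has degree $\pm3^m$. Lemma~\ref{lem:brown} gives the first
assertion.

\smallskip\noindent\emph{Signatures.}
We may assume that $k$ has characteristic zero, so that
$\phi_E=\operatorname{tr}(\phi_Y)$ is defined integrally. For fixed
$j$, the arrow $\phi_E$ in~\eqref{eq:goal} is constructed from $E$
alone, by operations defined over $\Q$ and compatible with base change.
The isometry $A'\cong H(V_1)$ does not enter its definition. If $y$ is
nilpotent, the restriction of $\phi_E$ to any real closure of $k(X)$ is
thus isomorphic to the base change of one fixed arrow over $\Q$,
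namely $\phi_{H(\Q^m)}$. Isomorphic arrows have classes that differ by
a unit, and units have signature $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Necessity is given by Propositions~\ref{prop:oddnec}
and~\ref{prop:twonec}. If \cond{\ell} holds, clearing denominators and
applying Proposition~\ref{prop:linear} or~\ref{prop:quadratic} shows
that $n\xi\in\mathcal G_\ell$ for some $n$ prime to $\ell$. A power of
$\ell$ kills $\rK(X)/\mathcal G_\ell$, so $\xi\in\mathcal G_\ell$.
\end{proof}

\section{The kernel of \texorpdfstring{$J$}{J} and the splitting criterion}
\label{sec:proofs}

In this section, we assemble the local results. Formally real fields
need an additional argument. For them we use the motivic Adams theorem
in characteristic zero: for $x\in K_0(X)$, a power of $r$ kills
$J_X((\psi^r-1)x)$~\cite[Theorem 6.5]{AERY}. Thus, in characteristic
zero and for odd $\ell$,
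\begin{equation}\label{eq:aery}
  \cond{\ell}\ \Longrightarrow\
  J_X(\xi)\text{ has finite order prime to }\ell.
\end{equation}
The first part of the next lemma is a case of the motivic Dold theorem
of~\cite{AERY}.

\begin{lemma}\label{lem:dold}
Let $\operatorname{char}k=0$ and $\xi\in\rK(X)$.
\begin{enumerate}
\item If $\xi$ has a Thom map with $\delta(\phi)=cv$, where $c$ is an
odd integer and $v$ is a unit, then a power of $c$ kills $J_X(\xi)$.
\item If $\det\xi$ is a square, $\ell$ is odd, and $J_X(\xi)$ has
finite order prime to $\ell$, then $\Th(\xi)\simeq\one_X$ in
$\SH(X)_{(\ell)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the small Nisnevich site of $X$, the automorphisms of the unit of
$\SH(-)_\Lambda$ form a sheaf of connective spectra. Its zeroth homotopy
sheaf is $(\underline{\GW}\otimes\Lambda)^\times$, where
$\underline{\GW}$ is the unramified Grothendieck--Witt
sheaf~\cite{Morel}. Its higher homotopy sheaves are
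$\underline\pi_i(\one)\otimes\Lambda$. Let $\mathfrak s_\Lambda$ be its
connected cover, and put $\mathcal S_\Lambda=H^1(X,\mathfrak s_\Lambda)$.
By descent, $\mathcal S_\Lambda$ classifies locally trivial objects $M$
with an \emph{orientation}, that is, a global section of the sheaf
$\underline\pi_0\operatorname{Iso}(M,\one)$. The descent spectral
sequence has finitely many columns, so
\begin{equation}\label{eq:localize}
  \mathcal S_\Lambda=\mathcal S_\Z\otimes\Lambda.
\end{equation}

In (1), a local trivialization of $\xi$ turns $\phi$ into a section of
$\underline{\GW}$ with generic value $cv'$, where $v'$ is a unit. Witt
groups of fields have no odd torsion, so $v'$ is unramified. So is its
inverse, which is a polynomial in $v'$. Division by $c$ is unique, so
these local units glue to an orientation of $\Th(\xi)$. The map
$\phi/c$ trivializes this oriented object over $\Z[1/c]$.
Now~\eqref{eq:localize} proves (1).

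In (2), we may assume that $\xi=[V]-n$ with $V$ special linear. Over a
local ring, $SL_n$ is generated by elementary matrices, which act
trivially on the sphere up to homotopy. Hence $\Th(\xi)$ is oriented
and defines a class in $\mathcal S_\Z$. A multiple of this class prime
to $\ell$ has trivial underlying object, so it comes from
$H^0(X,\underline{\GW})^\times\subset\GW(k(X))^\times$. This group is
$2$-primary torsion: for a unit $v$, the element $v^2-1$ is nilpotent
and is killed by a power of $2$. By~\eqref{eq:localize}, our class
vanishes in $\mathcal S_{\Z_{(\ell)}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The conditions are necessary by Propositions~\ref{prop:oddnec}
and~\ref{prop:twonec}. Assume that they hold.

Suppose that $k(X)$ is not formally real. Then $\GW(X)=\Z\oplus\cN(X)$,
so the two conditions at $2$ agree. The degrees of Thom maps for $\xi$
form an ideal of $\Z$, which is the unit ideal by
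Theorem~\ref{thm:degree}. A map of degree one is an isomorphism by
Lemma~\ref{lem:unit}.

Suppose that $k(X)$ is formally real. By~\eqref{eq:aery}, the order of
$J_X(\xi)$ is a power of $2$. Choose an odd integer $n$ with
$H(n\xi)\in(\psi^3-1)\cN(X)$. Proposition~\ref{prop:quadratic} gives a
Thom map for $n\xi$ whose generic value has odd rank $e_0$ and all
signatures equal to $\pm e_1$. The integer $e_1$ is also odd. Multiply
this map by the element of $\Z[\langle-1\rangle]$ of rank $e_1$ and
signature $e_0$. The new generic value $\delta$ has rank $c=e_0e_1$ and
signatures $\pm c$. It is divisible by $c$ in $\GW(k(X))[1/2]$, hence in
$\GW(k(X))$, since $c$ is odd. Write $\delta=cv$. Then $v^2-1$ is
nilpotent, so $v$ is a unit. By Lemma~\ref{lem:dold}(1), $J_X(\xi)$
has odd order. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\xi=d-[T_X]$. Lemma~\ref{lem:collapse} and
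Theorem~\ref{thm:degree} give $(2)\Rightarrow(1)\Rightarrow(3)$.
Assume (3). If $k$ is not formally real, Theorem~\ref{thm:kernel} gives
$\Th(\xi)\simeq\one_X$, and Lemma~\ref{lem:collapse}(2) applies.

If $k$ is formally real, we show that $\Th(\xi)$ is trivial in
$\SH(X)_{(\ell)}$ for every $\ell$. For $\ell=2$ this follows from
Theorem~\ref{thm:degree} and Lemma~\ref{lem:unit}. By
Proposition~\ref{prop:twonec}, $\det\xi$ is then a square. For odd
$\ell$, apply~\eqref{eq:aery} and Lemma~\ref{lem:dold}(2). Now
trivialize $\xi$ at $x$. The fibres $x^*\phi$ of all Thom maps form an
ideal of $\GW(k)$. This ideal becomes the unit ideal after localization
at each prime number, so it contains $1$. Lemma~\ref{lem:collapse}(2)
gives (2).

In characteristic $2$, Theorem~\ref{thm:degree} is available for odd
$\ell$. It shows that the odd conditions hold exactly when $\xi$ has a
Thom map whose degree is a unit of $\Z[1/2]$. Lemma~\ref{lem:unit} and
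the proof of Lemma~\ref{lem:collapse}, with $2$ inverted, finish the
argument.
\end{proof}

\section{Chern classes, point classes, and Betti realization}
\label{sec:applications}

In this section, we evaluate the criterion in three situations.

\subsection{Varieties of dimension at most three}

Let $K^2\subset\rK(X)$ be the subgroup of classes with trivial
determinant. The second Chern class is a surjective homomorphism
$K^2\to\CH^2(X)$. Its kernel $K^3$ is generated by sheaves supported in
codimension at least three~\cite[Example 15.3.6]{Fulton}, and $\psi^r$
acts on $K^2/K^3$ by $r^2$. Since $r_3-1$ is prime to $3$ and $r_3^2-1$
is divisible by $3$, we have in every dimension
\begin{equation}\label{eq:modthree}
  \xi\in K^2\text{ satisfies }\cond{3}
  \ \Longrightarrow\ c_2(\xi)\in3\CH^2(X).
\end{equation}
We also have $\psi^3H=H\psi^3$. To see this, grade $H(V)$ by giving $V$
degree $1$ and $V^\vee$ degree $-1$. The bundles $B^\pm(H(V))$ are then
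hyperbolic on their parts of positive degree. The parts of degree one
cancel in $K_0$, and those of degree three differ by $\psi^3[V]$.

For a field $F$, the shifted groups $\GW^1(F)$, $\GW^2(F)$ and
$\GW^3(F)$ are $0$, $\Z$ and $\Z/2$, generated by hyperbolic
classes~\cite{Walter}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A splitting forces $c_1(T_X)$ to be even, by Lemma~\ref{lem:collapse}
and Proposition~\ref{prop:twonec}. So let $c_1(T_X)=2\vartheta$ and
$\vartheta=c_1(L)$. The class $\xi=[T_X]-d-[L]+[L^\vee]$ lies in $K^2$.
It has the same Thom object as $[T_X]-d$, and
$c_2(\xi)=c_2(T_X)-2\vartheta^2$.

(1) We show that $J_X$ kills every class in $K^2$ with
$c_2\in24\CH^2(X)$. The group $K^3$ is zero if $d<3$, and is generated
by closed points if $d=3$. For such a point $z$, the class $H([\cO_z])$
comes from the group with supports in $z$, which by purity is
$\GW^{-3}(k(z))=0$. So $H(K^3)=0$, and $J_X(K^3)=0$ by
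Lemma~\ref{lem:hyperbolic}. In particular, classes in $K^3$ satisfy all
our conditions.

Now let $w\in K^2$. For odd $\ell$, one has
$v_\ell(r_\ell^2-1)=v_\ell(24)$, so $24w$ satisfies \cond{\ell}. The
class $H(w)$ is nilpotent and $(\psi^3-1)H(w)=8H(w)$, so $24w$
satisfies \condnil. Theorem~\ref{thm:kernel} gives $J_X(24w)=0$. The
splitting follows from Lemma~\ref{lem:collapse}.

(2) By hypothesis, every $2$-torsion class in $\CH^2(X)$ is divisible
by $8$, and hence by $24$. Suppose that $X$ splits. Then
$nH(\xi)=(\psi^3-1)y$ with $n$ odd. Subtracting classes fixed by
$\psi^3$, we may assume that $y$ has rank zero and trivial determinant.
Forgetting the forms gives $2nc_2(\xi)=8c_2(y)$, whence
$c_2(\xi)\equiv12c_2(y)$ modulo $8$. By~\eqref{eq:modthree}, this
congruence also holds modulo $3$. So for some $w\in K^2$,
\[
  c_2(\xi)=12c_2(y)+24c_2(w)=12c_2(y+H(w)).
\]

Conversely, suppose that $c_2(\xi)=12c_2(y)$. The proof of (1) applies
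to $2\xi$, so the odd conditions hold. The operation $\psi^3$ is the
identity on $\GW(k(X))$, and $\W(X)\to\W(k(X))$ is injective in
dimension at most three~\cite{BW}. Hence $(\psi^3-1)y=H(\xi')$ for some
$\xi'\in\rK(X)$. By Theorem~\ref{thm:degree} and
Proposition~\ref{prop:twonec}, $\det\xi'$ is a square, so we may take
$\xi'\in K^2$. As before, $2c_2(\xi')=8c_2(y)$. It follows that
$c_2(\xi-3\xi')\in24\CH^2(X)$. Both $\xi'$ and $\xi-3\xi'$ therefore
satisfy \cond{2}, and so does $\xi$.
\end{proof}

\subsection{The order of a point class}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The collapse map $c$ at $x$ has a stable section. So $c^*$ is split
injective on $K$-theory and on Hermitian $K$-theory, compatibly with
the stable Adams operations. We have $[\cO_x]=c^*\beta$, where $\beta$
generates $\mathrm{KGL}^{0,0}(S^{2d,d})=\Z$. Put
$M=\mathbf{GW}^{0,0}(S^{2d,d})=\GW^{-d}(k)$. Its image under $c^*$
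vanishes generically, so it lies in $\cN(X)$. By
Theorem~\ref{thm:kernel}, $nJ_X([\cO_x])=0$ if and only if
\[
  n\in(r_\ell^d-1)\Z_{(\ell)}\ \text{ for all odd }\ell,
  \qquad
  nH(\beta)\in(\Psi-1)M_{(2)}.
\]
The first conditions give the odd part of $\alpha_d$. We examine the
last one.

If $d\equiv3\pmod4$, then $M=0$. If $d\equiv1\pmod4$, then $M=\Z/2$ is
generated by $H(\beta)$. The operation $\psi^3$ is invertible on each
ring $\widehat R$ in the proof of Lemma~\ref{lem:exp}, since it acts by
powers of $3$ on the graded pieces. So $\Psi$ is nonzero on $M$, and is
the identity. If $d\equiv2\pmod4$, then $M=\Z H(\beta)$ injects into
$K$-theory, so $\Psi=3^d$ on it, and $v_2(3^d-1)=3$. These cases give
the stated orders.

If $4\mid d$, then $M=\GW(k)$, $H(\beta)=h$, and $\Psi$ is
multiplication by $\omega^{d/2}$. The element $\omega$ has rank $9$ and
Witt class $-3$. So the equation $nh=g(\omega^{d/2}-1)$, with
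$g\in\GW(k)_{(2)}$, says that
\[
  2n=(3^d-1)\rk g,
  \qquad
  (3^{d/2}-1)g=0\ \text{ in }\W(k)_{(2)}.
\]
The two integer coefficients have $2$-adic valuations $v_2(d)+2$ and
$v_2(d)+1$. Taking $g=h$ gives a solution with $v_2(n)=v_2(d)+2$. The
only smaller possibility is $v_2(n)=v_2(d)+1$, and it requires $g$ to
be a unit. It therefore occurs exactly when $2^{v_2(d)+1}=0$ in
$\W(k)$. A finite level is a power of $2$, and the order of $1$ in
$\W(k)$ is twice the level~\cite[Chapter XI]{Lam}. This proves the
theorem.
\end{proof}

\subsection{Comparison with the classical splitting}

\begin{corollary}\label{cor:cellular}
Let $X$ be a smooth projective connected complex variety of positive
dimension with a filtration by affine cells. Then $X$ has an
extreme-cell splitting if and only if the top cell of the manifold
$X(\C)$ splits off stably.
\end{corollary}

\begin{proof}
One direction is Betti realization. For the other, the comparison maps
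$K_0(X)\to KU^0(X(\C))$ and $\GW(X)\to KO^0(X(\C))$ are
isomorphisms~\cite{ZibCell}. They respect exterior powers and carry $H$
to realification. A topological splitting makes the tangent bundle
$J$-trivial~\cite{Atiyah}. Adams's lower bound for $J$-groups then
gives \cond{2}~\cite{Adams}, and the proof of
Proposition~\ref{prop:oddnec} in topological $K$-theory gives the odd
conditions.
\end{proof}

\begin{example}\label{ex:flag}
Let $A$ be a very general principally polarized complex abelian
threefold. Totaro proved that $\CH^2(A)/3$ is infinite~\cite{Totaro}.
Some homologically trivial cycle is therefore not divisible by $3$.
Write it as $c_2(w)$ with $w\in K^2$. Since $H^*(A,\Z)$ is torsion-free,
adding a multiple of a point class makes $w$ topologically trivial.

We can write $w=[V]-n$ for a vector bundle $V$. Indeed, every bundle is
a quotient of a sum of duals of globally generated line bundles, and
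these duals are subbundles of trivial bundles. Choose $n\ge4$ prime to
$3$. Then $V$ is topologically trivial. The complete flag bundle
$X=\mathrm{Fl}(V)$ is diffeomorphic to $X_0=A\times\mathrm{Fl}(\C^n)$,
and the two varieties have isomorphic Chow motives.

The variety $X_0$ splits. The cotangent bundle of $\mathrm{Fl}(\C^n)$
is an isotropic subbundle $\mathfrak n$ of the constant bundle
$\mathfrak{gl}_n$ with its trace form, and
$\mathfrak n^\perp/\mathfrak n$ is constant. So $H$ kills the reduced
tangent class, and Lemmas~\ref{lem:hyperbolic} and~\ref{lem:collapse}
apply.

The variety $X$ does not split. Its reduced tangent class $\xi$ satisfies
\[
  \xi+\xi^\vee=[V\otimes V^\vee]-n^2=n(w+w^\vee).
\]
The second Chern class of this element is $2nc_2(w)$. It is nonzero
modulo $3$, because $\CH^2(A)\to\CH^2(X)$ is split injective.
By~\eqref{eq:modthree}, condition \cond{3} fails for $\xi+\xi^\vee$,
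and hence for $\xi$.
\end{example}

\appendix

\section{Dualizability and existence of the transfer}

We use three standard properties of strongly dualizable objects. They
form a thick subcategory, dualizability is Zariski local, and it is
preserved by $g_\sharp$ for $g$ smooth and projective.

\begin{proposition}\label{prop:dual}
Let $(G,N)$ be as in~\eqref{eq:pairs}, let $P$ be a $G$-torsor on $X$,
and let $f:P/N\to X$. Then $f_\sharp\one$ is strongly dualizable in
$\SH(X)_{(\ell)}$. In characteristic zero it is strongly dualizable in
$\SH(X)$.
\end{proposition}

\begin{proof}
Suppose first that $\ell\ne\operatorname{char}k$. Embed $G$ in
$G'=GL_n$. Zariski locally, $P$ is pulled back from $G'\to G'/G$, so we
may assume that $f$ is $G'/N\to G'/G$. Over any field, smooth varieties
are strongly dualizable once the exponential characteristic is
inverted~\cite[Theorem 3.2.1]{EK}. Apply this at the generic point of
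$G'/G$. By continuity of $\SH$, the duality data extend over a dense
open subset. As $f$ is $G'$-equivariant, $f_\sharp\one$ is dualizable on
all $G'(k)$-translates of this subset. These cover $G'/G$ when $k$ is
infinite.

If $k$ is finite, the translates cover after a finite extension $k'/k$
of degree prime to $\ell$. The trace form of $k'/k$ is a unit of
$\GW(k)_{(\ell)}$. So $f_\sharp\one$ is $\ell$-locally a retract of
$g_\sharp g^*f_\sharp\one$, where $g$ is the finite \'etale base change,
and is dualizable.

Now let $\ell=p=\operatorname{char}k$. Then $G=GL_m$ and $P$ is Zariski
locally trivial, so it suffices to treat $G/N$ over $k$. Embed the
$p$-group $\Gamma$ in a group $U$ of upper unitriangular matrices. For
every subgroup $\Delta\subset\Gamma$, the homogeneous space $U/\Delta$
is an affine space~\cite{Rosenlicht}. For a finite $\Delta$-set $I$,
let $D_I$ be the variety of decompositions
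$k^{|I|}=\bigoplus_{i\in I}L_i$ into lines, and put
\[
  Z(I,\Delta)=(D_I\times U)/\Delta.
\]
For $I=\{1,\dots,m\}$, the projection $Z(I,\Gamma)\to D_I/\Gamma=G/N$ is
a $U$-torsor, hence a motivic equivalence. We prove that every
$Z(I,\Delta)$ is dualizable in $\SH(k)$, by induction on $n=|I|$. For
$n=0$ it is an affine space.

For $n>0$, it is a retract of $Z(I,\Delta)\times(\A^n-0)$. Stratify this
product by the $\Delta$-orbit of the nonempty set $I_1\subset I$ of
indices at which the vector has a nonzero component. Fix $I_1$, with
stabilizer $\Delta_1$ and complement $I_2$, and put $n_i=|I_i|$. The
subspace $\bigoplus_{i\in I_2}L_i$ defines a map from the stratum to
$\mathrm{Gr}(n_2,n)$. This map is $GL_n$-equivariant, hence Zariski
locally trivial. The normal bundle of the stratum is the pullback of
the tautological bundle.

Let $\mathcal E$ be the vector bundle on $U/\Delta_1$ associated with
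the permutation representation $k^{I_1}$. A point of the fibre over
$k^{n_2}\subset k^n$ consists of a point of $Z(I_2,\Delta_1)$ and a
linear map from the corresponding fibre of $\mathcal E$ to $k^n$ that
induces an isomorphism onto $k^n/k^{n_2}$. This linear map records the
nonzero components of the vector. By the Quillen--Suslin theorem,
$\mathcal E$ is trivial. The fibre is therefore isomorphic to
\[
  Z(I_2,\Delta_1)\times GL_{n_1}\times\A^{n_1n_2}.
\]
The first factor is dualizable by induction. The second is dualizable
because, up to an affine bundle, it is a torsor under a split torus
over a flag variety. The Thom spectrum of the normal bundle of the
stratum is thus the $\sharp$-pushforward of a dualizable object on the
Grassmannian, and is dualizable. Homotopy purity for the stratification
completes the induction.
\end{proof}

\end{document}
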